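\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumitem,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title[Sets in $\R^2$ with DC distance function]{A short proof of the characterization of sets in $\R^2$ with DC distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pokorn\'y and Zaj\'i\v cek characterized the closed subsets of $\R^2$ whose distance function is DC (a difference of two convex functions). We give a short self-contained proof of their theorem. Its main tool is an explicit convex function, obtained by integrating the distances to the normal lines of the set.
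\end{abstract}

\maketitle

\section{Introduction}

This note concerns the article \cite{PZ2}, in which Pokorn\'y and Zaj\'i\v cek determined for which closed sets $M\subset\R^2$ the function $d_M\coloneqq\dist(\cdot,M)$ is DC, that is, a difference of two convex functions. The problem comes from the theory of WDC sets and their curvature measures (see \cite{FPR}, \cite{PRZ}). We keep the notation of \cite{PZ1} and \cite{PZ2}.

\begin{definition}
The system $\D_2$ consists of the empty set and of all nonempty closed sets $M\subset\R^2$ for which $d_M$ is DC on $\R^2$.
\end{definition}

It was shown in \cite{PZ1} that the graph of every DC function on $\R$ belongs to $\D_2$, and that the boundary of every $\D_2$ set is locally covered by finitely many rotated graphs of this kind. Building on both results, \cite{PZ2} describes all $\D_2$ sets in terms of so-called (s)-sets (Definition~\ref{sset} below). The main theorem is the local characterization \cite[Theorem 4.11]{PZ2}; it leads to a global characterization and to a version for nowhere dense sets \cite[Theorems 4.15 and 4.17]{PZ2}. (Numbers refer to the arXiv version.) We know of no other proof of these results.

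We prove all three, as Theorems \ref{local}, \ref{global} and \ref{nowhere}. No result of \cite{PZ1}, \cite{PZ2} or \cite{PRZ} is used. Apart from textbook facts, we need only Hartman's theorem that locally DC functions are DC.

Section 3 shows that (s)-sets belong to $\D_2$. In \cite{PZ2} this is done by approximating the set by polygons, attaching concave functions to their vertices and passing to a limit; the main theorem of \cite{PZ1}, several ``mixing lemmas'' and a Sard-type result are also needed. We use no approximation. The normal lines of an (s)-set $S$ form a family of finite length, and the integral $\Psi$ of the distances to these lines is convex. A one-dimensional argument shows that $\Psi-d_S$ is locally convex outside $S$ (Lemma~\ref{normal}). The theorem of \cite{PZ1} on graphs is obtained at the same time (Remark~\ref{graphs}).

Section 4 contains the converse. It rests on one observation: if $M\in\D_2$, then in a thin sector around a tangent direction of $\partial M$, the derivative of $d_M$ in that direction is small. This gives both the covering of $\partial M$ by DC graphs over the tangent line and the fact that $M$ continues from each of its points in the sector to both sides. The changes of coordinates for DC curves and the auxiliary DC curves of \cite[Section 4]{PZ2} become unnecessary.

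Several ingredients are borrowed. The function $\Psi$ is a continuous counterpart of the sums over vertices in \cite{PZ1} and \cite{PZ2}, and the comparison of the distance with $|y-f(x)|$ comes from \cite{PZ1}. The covering argument in Lemma~\ref{sector} goes back to Zaj\'i\v cek \cite{Z}; for its finite form see \cite{PRZ}. The choice of the set $S$ in Lemma~\ref{branch}, the content of Lemma~\ref{glue} and the passage from the local theorem to the global ones follow \cite{PZ2}.

\section{Preliminaries}

\subsection{Notation}
We write $U(z,r)$ for the open disc with centre $z$ and radius $r$, $S^1$ for the unit circle, and $\lambda$ for the Lebesgue measure on $\R$. If $v=(v_1,v_2)$, then $v^\perp\coloneqq(-v_2,v_1)$. Rotations fix the origin. For a nonempty closed set $K\subset\R^2$, its \emph{normal bundle} is
\[
N(K)\coloneqq\Big\{\Big(a,\frac{z-a}{|z-a|}\Big):\ z\notin K,\ a\in K,\ |z-a|=d_K(z)\Big\}\subset\R^2\times S^1 .
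\]
If $(a,n)\in N(K)$, then $a\in\partial K$ and $d_K(a+sn)=s$ for all small $s>0$.

\subsection{DC functions}
Like convex functions, DC functions are locally Lipschitz and have one-sided directional derivatives. If $f$ is DC on $\R$, then $f'_+$ is right continuous. The identity
\[
\max(g_1-h_1,\,g_2-h_2)=\max(g_1+h_2,\,g_2+h_1)-(h_1+h_2)
\]
shows that maxima, minima and absolute values of DC functions are DC. By Hartman's theorem \cite{H},
\begin{equation}\label{hartman}
\text{a function on $\R^2$ which is DC on a disc around each point is DC on $\R^2$.}
\end{equation}

The following test for convexity is folklore.

\begin{lem}\label{touch}
Let $F$ be continuous on an open convex set $U\subset\R^2$. Suppose that for each $a\in U$ there is a convex function $F_a$ on a disc around $a$ such that $F_a\le F$ on this disc and $F_a(a)=F(a)$. Then $F$ is convex.
\end{lem}

\begin{proof}
Otherwise there are a segment in $U$ and an affine function $A$ such that $F-A$ vanishes at the endpoints and has a positive maximum on the segment. Let $a$ be the last point of the segment at which this maximum is attained. Along the segment, the convex function $F_a-A$ has a local maximum at $a$, and so it is constant near $a$. Since $F\ge F_a$, the maximum of $F-A$ is attained also beyond $a$, a contradiction.
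\end{proof}

The next lemma uses the standard parametrization of monotone graphs (cf.\ \cite{Mi}).

\begin{lem}\label{minty}
Let $f$ be DC on $\R$ and let $r>0$. Then the pairs $(t,\mu)$, where $t\in[0,r]$ and $\mu$ lies between $f'_-(t)$ and $f'_+(t)$, are contained in a Lipschitz image of a compact interval.
\end{lem}

\begin{proof}
Let $f=g-h$ with $g,h$ convex. For $(t,\theta)\in[0,r]\times[0,1]$ put
\[
p\coloneqq(1-\theta)g'_-(t)+\theta g'_+(t),\qquad q\coloneqq(1-\theta)h'_-(t)+\theta h'_+(t).
\]
Our pairs are the pairs $(t,p-q)$. Each of $t,p,q$ is nondecreasing in the lexicographic order of $(t,\theta)$, so the increments of $\sigma\coloneqq t+p+q$ satisfy $|\Delta\sigma|=|\Delta t|+|\Delta p|+|\Delta q|$. Thus $(t,p-q)$ is a Lipschitz function of $\sigma$. It is defined on a bounded set and has a Lipschitz extension to a compact interval.
\end{proof}

\subsection{Localization in $\D_2$}
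Clearly $\D_2$ contains all singletons and is invariant under isometries.

\begin{lem}\label{glue}
Let $M\subset\R^2$ be closed. Suppose that for each $z\in\partial M$ there are $\rho>0$ and $K_1,\dots,K_m\in\D_2$ such that
\[
\partial M\cap U(z,\rho)\subset K_1\cup\dots\cup K_m\subset M .
\]
Then $M\in\D_2$.
\end{lem}

\begin{proof}
We may assume that $M$ and all $K_i$ are nonempty. By \eqref{hartman} it suffices to show that $d_M$ is DC near each point $z$. This is trivial for $z\in\inter M$. If $z\notin M$ and $C$ is large, then all the functions $C|\cdot|^2-|\cdot-\,b|$, $b\in M$, are convex on $U(z,d_M(z)/2)$, and hence so is their supremum $C|\cdot|^2-d_M$.

Let $z\in\partial M$. Write $d_{K_i}=g_i-h_i$ with $g_i,h_i$ convex and put $g\coloneqq\sum_i g_i$. We check that $F\coloneqq g-d_M$ is convex on $U(z,\rho/2)$ by Lemma~\ref{touch}. For $a\in\inter M$ take $F_a\coloneqq g$. For any other $a\in U(z,\rho/2)$, a point of $M$ nearest to $a$ lies in $\partial M\cap U(z,\rho)$, hence in some $K_i$. Then $d_M\le d_{K_i}$ with equality at $a$, and we take $F_a\coloneqq g-d_{K_i}$.
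\end{proof}

\section{Distance functions of (s)-sets are DC}

The following notion was introduced in \cite[Definition 3.1]{PZ2}.

\begin{definition}\label{sset}
A nonempty closed set $S\subset\R^2$ is called an (s)-set if, for some $r>0$,
\begin{enumerate}
\item there are DC functions $f_1,\dots,f_k$ on $\R$ with $f_i(0)=(f_i)'_+(0)=0$ such that $S\subset\bigcup_{i=1}^k\graph(f_i|_{[0,r]})$, and
\item $S$ is a union of graphs of continuous functions defined on $[0,r]$.
\end{enumerate}
\end{definition}

The key lemma concerns arbitrary closed sets. In its statement, $|\ell_\sigma(z)|$ is the distance of $z$ from the line $a(\sigma)+\R\, n(\sigma)$.

\begin{lem}\label{normal}
Let $\varnothing\ne K\subset\R^2$ be closed. Suppose that $N(K)$ is contained in the range of a $1$-Lipschitz mapping $\sigma\mapsto(a(\sigma),n(\sigma))$ of an interval $[0,L]$ into $\R^2\times S^1$. Put
\[
\ell_\sigma(z)\coloneqq\langle z-a(\sigma),n(\sigma)^\perp\rangle,\qquad
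\Psi(z)\coloneqq\int_0^L|\ell_\sigma(z)|\,d\sigma,\qquad z\in\R^2 .
\]
Then $\Psi$ is convex, and $\Psi-d_K$ is convex on every open disc disjoint from $K$.
\end{lem}

\begin{proof}
The convexity of $\Psi$ is obvious. Let $z(s)=p+sv$, where $|v|=1$ and $s$ runs through an open interval, be a segment disjoint from $K$. The functions $u(s)\coloneqq d_K(z(s))$ and $\psi(s)\coloneqq\Psi(z(s))$ are Lipschitz. So it suffices to prove that
\begin{equation}\label{goal}
u'(s_1)-u'(s_0)\le\psi'(s_1)-\psi'(s_0)
\end{equation}
whenever $s_0<s_1$ and these four derivatives exist. Put
\[
G\coloneqq\{\sigma\in[0,L]:\ \ell_\sigma(z(s_0))\,\ell_\sigma(z(s_1))<0\},\qquad c(\sigma)\coloneqq\langle n(\sigma),v\rangle .
\]

The right derivative of $s\mapsto|\ell_\sigma(z(s))|$ is nondecreasing for every $\sigma$. For $\sigma\in G$ it increases by $2|\langle n(\sigma)^\perp,v\rangle|$ between $s_0$ and $s_1$. Moreover, $|c'|\le|\langle n^\perp,v\rangle|$ almost everywhere, since $n'\perp n$ and $|n'|\le1$. As $G$ is open in $[0,L]$, it is a countable union of disjoint intervals, and we obtain
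\begin{equation}\label{lower}
\psi'(s_1)-\psi'(s_0)\ge\int_G|c'(\sigma)|\,d\sigma\ge\lambda(c(G)).
\end{equation}

Now let $u'(s_0)<\alpha<u'(s_1)$. Then $|\alpha|<1$, and $u(s)-\alpha s$ attains its minimum over $[s_0,s_1]$ at an interior point $s^*$. Let $a$ be a point of $K$ nearest to $z(s^*)$, and let $n$ be the unit vector in the direction of $z(s^*)-a$. Then $(a,n)=(a(\sigma),n(\sigma))$ for some $\sigma$. We have $|z(s)-a|\ge u(s)$ with equality at $s^*$, so the function $|z(s)-a|-\alpha s$ also has a local minimum at $s^*$. Differentiating it, we get $c(\sigma)=\alpha$. In particular $n\ne\pm v$. So the affine function $s\mapsto\ell_\sigma(z(s))$, which vanishes at $s^*$, is not constant, and therefore $\sigma\in G$.

Thus $c(G)$ contains every $\alpha$ with $u'(s_0)<\alpha<u'(s_1)$, and \eqref{goal} follows from \eqref{lower}.
\end{proof}

\begin{prop}\label{suff}
Each (s)-set belongs to $\D_2$.
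\end{prop}

\begin{proof}
Let $S$, $r$, $f_1,\dots,f_k$ be as in Definition~\ref{sset}, and let $E$ be the finite set of those points of $S$ whose first coordinate is $0$ or $r$. A point $a=(t,b)\in S\setminus E$ lies on a continuous graph contained in $S$. Hence
\begin{equation}\label{near}
\text{for each $x$ close to $t$ there is $i$ with $f_i(t)=b$ and $(x,f_i(x))\in S$.}
\end{equation}

I) We first show that Lemma~\ref{normal} applies to $S$. Let $(a,n)\in N(S)$ and $a=(t,b)\notin E$. For some $\ep>0$ the disc $U(a+\ep n,\ep)$ misses $S$, which means that
\[
2\ep\langle n,w-a\rangle\le|w-a|^2,\qquad w\in S .
\]
Apply this to the points given by \eqref{near}, divide by $|x-t|$, and let $x$ tend to $t$ from each side along a sequence on which the index is constant. We obtain $i,j$ with $f_i(t)=f_j(t)=b$ and
\[
\big\langle n,(1,(f_i)'_+(t))\big\rangle\le0\le\big\langle n,(1,(f_j)'_-(t))\big\rangle .
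\]
So $n\perp(1,\mu)$ for some $\mu$ between $(f_j)'_-(t)$ and $(f_i)'_+(t)$. If $(f_j)'_-(t)\le(f_i)'_+(t)$, then $f\coloneqq\max(f_i,f_j)$ satisfies $f'_-(t)\le\mu\le f'_+(t)$. Otherwise $f\coloneqq\min(f_i,f_j)$ satisfies $f'_+(t)\le\mu\le f'_-(t)$. In both cases
\[
a=(t,f(t)),\qquad n=\pm\frac{(-\mu,1)}{\sqrt{1+\mu^2}} .
\]
By Lemma~\ref{minty}, for each of the finitely many functions $f$ and each sign, these pairs $(a,n)$ lie on a Lipschitz curve in $\R^2\times S^1$. The rest of $N(S)$ lies on the circles $\{e\}\times S^1$, $e\in E$. Joining all these curves by arcs and rescaling the parameter, we get the mapping required in Lemma~\ref{normal}. Let $\Psi$ be the corresponding convex function.

II) Let $\mathcal W$ be the finite system of nonnegative DC functions
\[
(x,y)\mapsto|y-f_i(x)|\quad(1\le i\le k),\qquad z\mapsto|z-e|\quad(e\in E).
\]
Write each $w\in\mathcal W$ as $g_w-h_w$ with $g_w,h_w$ convex, and put $\Phi\coloneqq\sum_w g_w$. For $a\in S$ let $W_a$ be the sum of those $w\in\mathcal W$ which vanish at $a$. Then $\Phi-W_a$ is convex and $W_a(a)=0=d_S(a)$. Also $d_S\le W_a$ near $a$; this is obvious for $a\in E$ and follows from \eqref{near} otherwise.

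So Lemma~\ref{touch} applies to $F\coloneqq\Psi+\Phi-d_S$. For $a\in S$ we take $F_a\coloneqq\Psi+\Phi-W_a$, and near any $a\notin S$ the function $F$ itself is convex by Lemma~\ref{normal}. Hence $F$ is convex, and $d_S=(\Psi+\Phi)-F$ is DC.
\end{proof}

\begin{rem}\label{graphs}
The equalities $f_i(0)=(f_i)'_+(0)=0$ were not used. So the graph of a DC function $f:\R\to\R$ over any compact interval belongs to $\D_2$, and Lemma~\ref{glue} gives $\graph f\in\D_2$. This is the main theorem of \cite{PZ1}.
\end{rem}

\section{Characterizations of $\D_2$ sets}

For $\delta>0$ we consider the open convex sector
\[
A_\delta\coloneqq\{(x,y):\ 0<x<\delta,\ |y|<\delta x\}.
\]

\begin{lem}\label{sector}
Let $M\in\D_2$ and suppose that $\partial M\cap A_\delta\ne\varnothing$ for every $\delta>0$. Then there are $\delta\in(0,1)$ and DC functions $f_1,\dots,f_k$ on $\R$ with $f_i(0)=(f_i)'_+(0)=0$ such that
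\begin{gather}
|d_M(x',y)-d_M(x,y)|\le\tfrac14|x'-x|\quad\text{for }(x,y),(x',y)\in A_\delta,\label{flat}\\
\partial M\cap A_\delta\subset\graph f_1\cup\dots\cup\graph f_k.\label{cover}
\end{gather}
\end{lem}

\begin{proof}
Write $d_M=g-h$ with $g,h$ convex, and let $D$ denote the right partial derivative with respect to $x$. For $x>0$ we have
\[
\frac{g(x,y)-g(0,y)}{x}\le Dg(x,y)\le\frac{g(2x,y)-g(x,y)}{x}.
\]
Since $g$ is Lipschitz near $0$, replacing $y$ by $0$ changes the outer terms by $O(|y|/x)$. So both of them tend to $Dg(0)$ as $x\to0+$ and $y/x\to0$. The same holds for $h$, and therefore $Dd_M(x,y)\to Dd_M(0)$. This limit is $0$, because $0\in M$ and $d_M(x,0)<\delta x$ whenever $(x,y)\in\partial M\cap A_\delta$. Thus $|Dd_M|\le1/4$ on $A_\delta$ for some $\delta\in(0,1)$, which gives \eqref{flat}.

To prove \eqref{cover}, let $g$ be $C$-Lipschitz on $[-1,1]^2$. For integers $j$ define
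\[
g_j(x)\coloneqq\min_{|y|\le1}\big(g(x,y)-jy/4\big),\qquad x\in\R .
\]
As a partial minimum of a convex function, each $g_j$ is convex.

Let $(a,n)\in N(M)$, where $a=(t,b)\in A_\delta$ and $n=(n_1,n_2)$. For small $s>0$ we have $d_M(a+sn)=s$, and so $d_M(t,b+sn_2)\ge3s/4$ by \eqref{flat}. The function $d_M(t,\cdot)$ is nonnegative and vanishes at $b$; hence its right derivative at $b$ exceeds the left one by at least $3/4$. The same is then true of the convex function $g(t,\cdot)=d_M(t,\cdot)+h(t,\cdot)$. So there is an integer $j$ with $|j|\le4C$ such that both $j/4$ and $(j+1)/4$ are subgradients of $g(t,\cdot)$ at $b$. The minima defining $g_j(t)$ and $g_{j+1}(t)$ are then both attained at $y=b$, and
\[
b=4\big(g_j(t)-g_{j+1}(t)\big).
\]

The points $a$ just considered are dense in $\partial M\cap A_\delta$: if $z\in\partial M$ and $w\notin M$, then a point of $M$ nearest to $w$ is within $2|w-z|$ of $z$. Since graphs of continuous functions are closed, \eqref{cover} holds with the DC functions $4(g_j-g_{j+1})$, $|j|\le4C$. Finally, the graph of a DC function $f$ misses $A_\delta$ for small $\delta$ unless $f(0)=f'_+(0)=0$. So we may diminish $\delta$ and omit the functions which do not satisfy these equalities.
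\end{proof}

The next lemma is proved by Euler polygons, as in viability theory (cf.\ \cite{N}).

\begin{lem}\label{euler}
Let $S\subset[0,r]\times\R$ be compact. Suppose that whenever $(x,y)\in S$, $x>0$ and $\xi\in[0,r]\setminus\{x\}$, there is $(x',y')\in S$ such that $x'$ lies strictly between $x$ and $\xi$ and $|y'-y|\le|x'-x|$. Then for each $(x_0,y_0)\in S$ with $x_0>0$ there is a $1$-Lipschitz function $\vf$ on $[0,r]$ with $\vf(x_0)=y_0$ and $\graph\vf\subset S$.
\end{lem}

\begin{proof}
First we show that one can also achieve $x'=\xi$. Consider the compact set of all $(x',y')\in S$ such that $|y'-y|\le|x'-x|$ and $x'$ lies in the closed interval with endpoints $x$, $\xi$. Choose in it a point with $x'$ nearest to $\xi$. If $x'\ne\xi$, then $x'>0$, and the assumption applied to $(x',y')$ gives a nearer point. So $x'=\xi$.

Now take a partition of $[0,r]$ containing $x_0$. Starting at $(x_0,y_0)$ and moving from one partition point to the next, to the right and to the left, we construct a piecewise affine $1$-Lipschitz function whose vertices lie in $S$. Let the mesh tend to $0$. By the Arzel\`a--Ascoli theorem a subsequence of these functions converges uniformly, and the graph of the limit lies in the closed set $S$.
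\end{proof}

\begin{lem}\label{branch}
For each $M\in\D_2$ there are $r>0$ and a set $S$, which is either empty or an (s)-set, such that $\partial M\cap A_r\subset S\subset M$.
\end{lem}

\begin{proof}
If $\partial M\cap A_r=\varnothing$ for some $r$, take $S=\varnothing$. Otherwise let $\delta$ and $f_1,\dots,f_k$ be given by Lemma~\ref{sector}. Since each $(f_i)'_+$ is right continuous and vanishes at $0$, there is $r\in(0,\delta)$ such that all $f_i$ are $(\delta/8)$-Lipschitz on $[0,r]$. The compact set
\[
S\coloneqq M\cap\bigcup_{i=1}^k\graph(f_i|_{[0,r]})
\]
satisfies $S\setminus\{0\}\subset A_\delta$. By \eqref{cover} it contains $\partial M\cap A_r$; in particular $S\setminus\{0\}\neq\varnothing$. The origin is the only point of $S$ with first coordinate $0$, so it lies on every graph over $[0,r]$ contained in $S$. Therefore $S$ is an (s)-set once we verify the assumption of Lemma~\ref{euler}.

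Let $(x,y)\in S$, $x>0$, $y=f_i(x)$ and $\xi\in[0,r]\setminus\{x\}$. For a small $s\neq0$ with the sign of $\xi-x$, put $w\coloneqq(x+s,f_i(x+s))$, and let $(x',y')$ be a point of $M$ nearest to $w$. By \eqref{flat},
\[
|(x',y')-w|=d_M(w)\le d_M(x+s,y)+\tfrac18|s|\le\tfrac38|s| .
\]
Hence $x'-x$ has the sign of $s$, and
\[
|y'-y|\le\tfrac38|s|+\tfrac18|s|<\tfrac58|s|\le|x'-x| .
\]
If $s$ is small enough, then $x'$ lies strictly between $x$ and $\xi$, and $(x',y')\in A_\delta$. If $w\in M$, then $(x',y')=w\in S$. Otherwise $(x',y')\in\partial M$, and $(x',y')\in S$ by \eqref{cover}.
\end{proof}

We are ready to prove the main theorem.

\begin{thm}\label{local}
For a closed set $M\subset\R^2$ with the set of isolated points $P$, the following are equivalent.
\begin{enumerate}
\item $M\in\D_2$.
\item For each $z\in\partial M\setminus P$ there exist $\rho>0$, (s)-sets $S_1,\dots,S_m$ and pairwise different rotations $\gamma_1,\dots,\gamma_m$ with
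\begin{equation}\label{incl}
\partial M\cap U(z,\rho)\subset\bigcup_{i=1}^m\big(z+\gamma_i(S_i)\big)\subset M .
\end{equation}
\item Condition {\rm(ii)} holds without the requirement that the rotations be different.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). We may assume that $z=0$. For each rotation $\gamma$, Lemma~\ref{branch} applied to $\gamma^{-1}(M)$ gives $r_\gamma>0$ and a set $S_\gamma$, empty or an (s)-set, such that
\[
\partial M\cap\gamma(A_{r_\gamma})\subset\gamma(S_\gamma)\subset M .
\]
By the compactness of $S^1$, finitely many of the sectors $\gamma(A_{r_\gamma})$ cover a punctured disc $U(0,\rho)\setminus\{0\}$. This punctured disc is connected and meets both $M$ and its complement, so it meets $\partial M$. Thus at least one of the corresponding sets $S_\gamma$ is nonempty, and so contains $0$. Omitting the empty ones, we obtain \eqref{incl}.

(ii)$\Rightarrow$(iii) is trivial.

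(iii)$\Rightarrow$(i). Apply Lemma~\ref{glue}. For $z\in\partial M\setminus P$ use the sets $z+\gamma_i(S_i)$, which belong to $\D_2$ by Proposition~\ref{suff}. For $z\in P$ use the set $\{z\}$.
\end{proof}

\begin{rem}\label{small}
If $S$ is an (s)-set and $\rho'>0$ is small, then $S'\coloneqq S\cap([0,\rho']\times\R)$ is an (s)-set containing $S\cap U(0,\rho')$, and its diameter tends to $0$ with $\rho'$. So in \eqref{incl} both $\rho$ and the sets $S_i$ can be taken arbitrarily small.
\end{rem}

The other two characterizations from \cite{PZ2} now follow quickly.

\begin{thm}\label{global}
For a closed set $M\subset\R^2$ with the set of isolated points $P$, the following are equivalent.
\begin{enumerate}
\item $M\in\D_2$.
\item $\partial M\subset K\subset M$, where $K$ is the union of a locally finite system consisting of singletons $\{p\}\subset P$ and isometric copies of (s)-sets.
\item $\partial M\subset K\subset M$ for some nowhere dense $K\in\D_2$.
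\item $M$ is the union of a nowhere dense set $K\in\D_2$ and of some components of $\R^2\setminus K$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorem~\ref{local} and Remark~\ref{small}, each $z\in\partial M$ has an open neighbourhood $U_z$ such that $\partial M\cap U_z$ is covered by finitely many subsets of $M\cap U(z,1)$ of the required kind. For $l=0,1,\dots$, cover the compact set $\{z\in\partial M:\ l\le|z|\le l+1\}$ by finitely many $U_z$ with $z$ in this set. The corresponding subsets of $M$ form a locally finite system.

(ii)$\Rightarrow$(iii). The set $K$ is a locally finite union of closed nowhere dense sets, so it is closed and nowhere dense. It belongs to $\D_2$ by Proposition~\ref{suff} and Lemma~\ref{glue}.

(iii)$\Rightarrow$(i) is a special case of Lemma~\ref{glue}.

(iii)$\Leftrightarrow$(iv). If (iii) holds, then each component of $\R^2\setminus K$ misses $\partial M$, so it is either contained in $M$ or disjoint from $M$. If (iv) holds, then $M\setminus K$ is open, so $\partial M\subset K$.
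\end{proof}

\begin{thm}\label{nowhere}
For a closed nowhere dense set $M\subset\R^2$ with the set of isolated points $P$, the following are equivalent.
\begin{enumerate}
\item $M\in\D_2$.
\item For each $z\in M\setminus P$ there exist $\rho>0$, (s)-sets $S_1,\dots,S_m$ and pairwise different rotations $\gamma_1,\dots,\gamma_m$ with
\[
M\cap U(z,\rho)=\bigcup_{i=1}^m\big(z+\gamma_i(S_i)\big)\cap U(z,\rho).
\]
\item Condition {\rm(ii)} holds without the requirement that the rotations be different.
\item $P$ has no accumulation point, and $M$ is the union of $P$ and of a locally finite system of isometric copies of (s)-sets.
\end{enumerate}
\end{thm}

\begin{proof}
Since $M=\partial M$, Theorem~\ref{local} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If (iii) holds, choose $\rho'<\rho$ so small that the sets $S_i'$ from Remark~\ref{small} lie in $U(0,\rho)$. Then \eqref{incl} holds with $\rho'$ and $S_i'$, and (i) follows from Theorem~\ref{local}. Finally, (s)-sets have no isolated points, so (iv) is just condition (ii) of Theorem~\ref{global} for $M=\partial M$.
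\end{proof}

\begin{rem}
The condition on $P$ in (iv) is not written in the arXiv version of \cite[Theorem 4.17]{PZ2}, but it is needed. The union of the (s)-set $[0,1]\times\{0\}$ and the points $(-1/l,0)$, $l=1,2,\dots$, violates (iii) at the origin.
\end{rem}

\end{document}
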